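# The Hopf–Tsuji–Sullivan dichotomy beyond strong contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Hopf–Tsuji–Sullivan dichotomy from groups with strongly contracting elements to actions with weaker contraction, measured by a gauge Φ. If the partial sums P(R) of the Poincaré series satisfy ∫dΦ/P < ∞, then conformal measures are carried by conical points and are doubly ergodic. This test is void for strongly contracting elements, and it reads ∫dR/(R·P(R)) < ∞ for weakly contracting ones. For every gauge of at most logarithmic type we show that the test is optimal. In particular, there is an action of divergent type with a weakly contracting element whose Patterson–Sullivan measures give no mass to conical points.

## 1. Introduction

Let a group $G$ act properly by isometries on a proper geodesic metric space $(Y,d)$. Fix $o\in Y$ and $\omega>0$. Write $|y|=d(o,y)$, $|g|=|go|$, $B_R=\{g\in G:|g|\le R\}$, and
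$$W(A)=\sum_{g\in A}e^{-\omega|g|},\qquad P(R)=W(B_R).$$
Thus $W(G)$ is the Poincaré series at $\omega$. Its critical exponent is denoted by $\omega_G$.

When $G$ has a strongly contracting element, Yang [Y, Theorem 1.14] and Coulon [C1] proved that an $\omega$-dimensional conformal density charges the conical points exactly when $W(G)=\infty$. Coulon [C2] added the ergodicity of the product measure. Yang asked whether such a theory exists for weakly contracting or Morse elements [Y, Question 1.25]. We show that, for the dichotomy, the answer depends on how fast $P(R)$ diverges, and we locate the threshold.

### 1.1. Conformal measures and barriers

A *bordification* is a space $\overline Y=Y\cup\partial Y$, where $\partial Y$ is a $G$-invariant Borel subset of the boundary of a metrizable compactification to which the action extends. For $\xi\in\partial Y$ put $b_\xi(x)=\limsup_{y\to\xi}(d(x,y)-|y|)$. A Borel probability measure $\mu$ on $\partial Y$ is *quasi-conformal of dimension $\omega$* if, for some $\lambda\ge1$ and all $g\in G$,
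$$\lambda^{-1}e^{-\omega b_\xi(go)}\le \frac{dg_*\mu}{d\mu}(\xi)\le\lambda e^{-\omega b_\xi(go)}\quad\text{a.e.}\tag{1.1}$$
A point $\xi$ is *conical* if $|g|+b_\xi(go)$ is bounded on some infinite subset of $G$.

The axis of an element enters only through the half-spaces that it defines.

**Definition 1.1.** Let $D_t^+,D_t^-$ ($t=1,2,\dots$) be open subsets of $\overline Y$ with $\overline{D^\pm_{t+1}}\subseteq D^\pm_t$. Assume that $D_1^+$ and $D_1^-$ are disjoint, miss $o$, and meet $Y$ in sets at positive distance. Put
$$\mathcal B_t(x,y)=\{g:x\in gD_t^-,\ y\in gD_t^+\},\qquad g<_th\iff gD_t^+\cup hD_t^-=\overline Y.$$
The family $\mathcal D=(D_t^\pm)$ is a *barrier* if the following hold for each $t$.

* **(B1)** Finitely many translates of $D_t^+$ cover $\overline Y$, and likewise for $D_t^-$.
* **(B2)** There is a finite symmetric set $S_t\ni1$ such that, for all $x,y\in\overline Y$, any $g,h\in\mathcal B_{t+1}(x,y)$ with $g^{-1}h\notin S_t$ satisfy $g<_th$ or $h<_tg$.

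**Definition 1.2.** A *gauge* is a continuous, concave, nondecreasing function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$. A barrier is *$\Phi$-contracting* if there is $r_0\ge1$ such that every geodesic segment $\gamma$ from $D_1^-$ to $D_1^+$ with $r=d(o,\gamma)\ge r_0$ satisfies
$$\Phi(r+\ell(\gamma))\ge\Phi(r)+1.\tag{1.2}$$

Barriers arise from strongly contracting elements and from loxodromic WPD elements (§2.3). Strong contraction gives $\Phi=0$, in which case every such $\gamma$ passes near $o$. Weak contraction gives $\Phi(R)=C\log(1+R)$.

Let $\Lambda_t$ be the set of $\xi\in\partial Y$ such that $|g|+b_\xi(go)$ is bounded on an infinite subset of $\mathcal B_t(o,\xi)$. The points of $\bigcap_t\Lambda_t$ are called *$\mathcal D$-conical*. They play the role of Myrberg points.

Write $\xi\sim\eta$ if $\mathcal B_t(o,\xi)\cap\mathcal B_t(o,\eta)$ is infinite for every $t$. A Borel set $E\subseteq\partial Y$ is *saturated* if $\xi\in E$ and $\xi\sim\eta$ imply $\eta\in E$. A Borel subset of $\partial Y\times\partial Y$ is saturated if all its horizontal and vertical slices are.

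### 1.2. The dichotomy

**Theorem 1.3.** *Let $\overline Y$ carry a $\Phi$-contracting barrier $\mathcal D$ and a quasi-conformal measure $\mu$ of dimension $\omega>0$. Assume that*
$$P\text{ is bounded}\qquad\text{or}\qquad\int_1^\infty\frac{d\Phi(R)}{P(R)}<\infty.\tag{$*$}$$
*Then the following are equivalent.*

1. *The Poincaré series diverges at $\omega$.*
2. *The conical points have positive measure.*
3. *The conical points have full measure.*
4. *The $\mathcal D$-conical points have full measure.*

*If these hold, then $\omega=\omega_G$ and every $\sim$-class is null. Moreover, every invariant saturated subset of $(\partial Y,\mu)$ or of $(\partial Y\times\partial Y,\mu\otimes\mu)$ is null or conull, and all quasi-conformal measures of dimension $\omega$ have the same saturated null sets.*

For $\Phi=0$, condition $(*)$ always holds. The theorem then recovers [Y, Theorem 1.14] and the double ergodicity theorem of [C2]; see Remark 2.4. The next case goes beyond them.

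**Corollary 1.4.** *Suppose that $G$ has a weakly contracting element with a projection, in the sense of §2.3. Let $\omega=\omega_G\in(0,\infty)$ and assume that*
$$\int_1^\infty\frac{dR}{R\,P(R)}<\infty,$$
*for instance that $P(R)\ge\log R\,(\log\log R)^{1+\epsilon}$ for large $R$. Then every Patterson–Sullivan measure on the horofunction boundary is carried by conical points. It is the image of a measure satisfying all the conclusions of Theorem 1.3.*

The geometric hypothesis holds for every non-elementary subgroup of a mapping class group that contains a pseudo-Anosov element, acting on any Cayley graph of the ambient group. Pseudo-Anosov elements need not be strongly contracting there [RV].

### 1.3. Optimality

One would like to remove $(*)$. This is impossible, and the test cannot be relaxed.

**Theorem 1.5.** *Let $\Phi$ be an unbounded gauge with $\sup_R(\Phi(2R)-\Phi(R))<\infty$. Let $p:[1,\infty)\to[1,\infty)$ be nondecreasing, with $p(R)/\sqrt R$ nonincreasing and $\int_1^\infty d\Phi/p=\infty$. Then there is a proper action on a proper geodesic space with $\omega_G=1$ such that:*

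1. *some weakly contracting element with a projection defines a $\Phi$-contracting barrier;*
2. *for $\omega=1$ we have $P(R)/p(R)\to\infty$, so the action is of divergent type;*
3. *every quasi-conformal measure of dimension $1$ on the limit set of $Go$ in the horofunction boundary gives zero mass to the conical points.*

Item 3 covers all Patterson–Sullivan measures. So Corollary 1.4 fails with $\epsilon=0$.

Given any unbounded gauge $\Phi$, the gauge with derivative $\min\{\Phi'(R),(1+R)^{-1}\}$ is still unbounded, by Cauchy condensation, and it has smaller increments. Applying Theorem 1.5 to it with $p=1$ shows that **condition $(*)$ can be dropped if and only if $\Phi$ is bounded.**

### 1.4. Historical remarks and further questions

The proofs in [Y, C1, C2] rest on a shadow lemma, and the framework of [KZ] axiomatizes the behavior of shadows. Only a lower bound is available a priori in our setting, and we replace the upper bound by a multiplicity estimate. Weak contraction and WPD axes were used by Choi [Ch] and Ding–Yang [DY] to count in Cayley graphs.

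Several ideas below have earlier sources. Chains of half-spaces follow the curtains of [PSZ]. Condition (1.2) is a quantitative relative of superlinear divergence [GS], and tempered points resemble sublinearly Morse directions [QR]. The counting in Lemma 3.1 is related to arguments of [DOP, R]. The use of uniformly bounded averages follows [BM, Ga]. The example is modeled on exotic cusps [DOP] and on coverings of the line by random intervals [Sh].

Some questions remain. We prove optimality of the exact test only for the gauges in Theorem 1.5, and the groups constructed there are infinitely generated. We also do not treat weakly contracting elements whose projections fail the Behrstock inequality.

**Organization of the paper.** Section 2 collects the properties of barriers and constructs them. Section 3 proves the multiplicity estimate, Section 4 proves Theorem 1.3, and Section 5 proves Theorem 1.5.

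## 2. Preliminary

We write $\lesssim$ for inequality up to a multiplicative constant. Put
$$H^\pm=D_4^\pm,\qquad \Gamma_t=\{g:g^{-1}o\in D_t^-\},\qquad \Gamma=\Gamma_4.$$
Exchanging the signs in a barrier gives a barrier, so each statement has a *mirror* version. Shifting the index $t$ also gives a barrier. Both operations preserve $\Phi$-contraction.

### 2.1. Chains

If $g<_th$, then
$$gD_t^-\subseteq hD_t^-,\qquad hD_t^+\subseteq gD_t^+,\qquad go\in hD_t^-,\qquad ho\in gD_t^+,$$
and $g<_sh$ for $s\le t$. Hence $<_t$ is a strict partial order. By (B2), any $n$ elements of $\mathcal B_{t+1}(x,y)$ contain a $<_t$-chain of size at least $n/\#S_t$.

Let $g_1<_t\dots<_tg_n$. A path from $g_1D_t^-$ to $g_nD_t^+$ splits into $n$ consecutive subpaths, the $i$-th going from $g_iD_t^-$ to $g_iD_t^+$. Indeed, a path from $g_iD_t^-$ to $g_nD_t^+$ is covered by the open sets $g_iD_t^+$ and $g_{i+1}D_t^-$ and meets both, so it meets their intersection.

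Each such subpath has length bounded below. Therefore $\mathcal B_2(x,y)$ is finite for $x,y\in Y$. Applying the splitting to $[o,g_no]$ gives
$$\#(\mathcal B_2(o,z)\cap B_R)\lesssim R+1\qquad(z\in\overline Y).\tag{2.1}$$

By (B1), there is a finite set $F$ such that each $g$ has $ga\in\Gamma_t$ for some $a\in F$. So, for a constant $c_t$,
$$W(\Gamma_t\cap B_R)\gtrsim P(R-c_t).\tag{2.2}$$
Also, (B1) gives $\mu(H^\pm)>0$, and (1.1) gives
$$\mu(gA)\ge\lambda^{-1}W(g)\mu(A).\tag{2.3}$$
Summing (2.3) for $A=H^+$ over $\Gamma\cap B_R$, and using (2.1) and (2.2), we get
$$P(R)\lesssim R+1.\tag{2.4}$$
In particular $\omega\ge\omega_G$.

### 2.2. Classes of boundary points

Let $\Lambda=\{\xi\in\partial Y:\xi\sim\xi\}$.

**Lemma 2.1.**

1. *For $x\in Y$ and $z\in\overline Y$, the set $\mathcal B_{t+1}(o,z)\setminus\mathcal B_t(x,z)$ is finite.*
2. *If $\xi\sim\eta$ and $t\ge2$, then $\mathcal B_{t+1}(o,\xi)\subseteq\mathcal B_t(o,\eta)$. Consequently $\sim$ is a $G$-invariant equivalence relation on $\Lambda$.*
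3. *Let $g_n\to\infty$ in $\Gamma$ and $\eta_n,\eta_n'\in g_nH^+$. If $\eta_n\to\eta\in\Lambda$ and $\eta'_n\to\eta'\in\partial Y$, then $\eta\sim\eta'$.*

*Proof.* (1) If $g_1<_t\dots<_tg_n$ lie in this set, then $x\in g_{n-1}D_t^+$. Splitting $[o,x]$ bounds $n$.

(2) For $t\ge2$, (B2) gives
$$g,h\in\mathcal B_{t+1}(o,z),\quad h\notin gS_t\cup\mathcal B_t(o,go)\quad\Longrightarrow\quad g<_th.\tag{2.5}$$
The excluded set is finite and does not depend on $z$. Given $g\in\mathcal B_{t+1}(o,\xi)$, apply (2.5) to a distant $h\in\mathcal B_{t+1}(o,\xi)\cap\mathcal B_{t+1}(o,\eta)$. This gives $\eta\in gD_t^+$. Transitivity follows, and invariance follows from (1).

(3) Let $t\ge4$ and $h'\in\mathcal B_{t+1}(o,\eta)$. By (2.5), choose $h\in\mathcal B_{t+1}(o,\eta)$ with $h'<_th$. For large $n$ we have $h,g_n\in\mathcal B_4(o,\eta_n)$, so $h<_3g_n$ and $\eta'_n\in hD_3^+$. Then $\eta'_n\notin hD_t^-$, whence $\eta_n'\in h'D_t^+$. In the limit, $\eta'\in h'D_{t-1}^+$. ∎

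### 2.3. Barriers from projections

Let $f\in G$ have infinite order, and let $E(f)\ne G$ be a subgroup containing $\langle f\rangle$ with finite index. A *projection* for $f$ is a function $\beta:Y\to\mathbb R$ with $\beta(o)=0$ such that, for some $\theta\ge1$ and all $y,y'\in Y$:

* **(P1)** $|\beta(y)-\beta(y')|\le\theta d(y,y')+\theta$, and $|\beta(f^ny)-\beta(y)-n|\le\theta$ for all $n$;
* **(P2)** for $g\in E(f)$ there is a sign, independent of $y$, with $|\beta(g^{-1}y)\mp(\beta(y)-\beta(go))|\le\theta$;
* **(P3)** for $g\notin E(f)$, either $|\beta(y)-\beta(go)|\le\theta$ or $|\beta(g^{-1}y)-\beta(g^{-1}o)|\le\theta$.

Item (P3) is the Behrstock inequality. We call $f$ *weakly contracting* if, in addition,

* **(P4)** $|\beta(y)-\beta(y')|\le\theta$ whenever $d(y,y')\le d(y,\langle f\rangle o)/\theta$.

For $G$ not virtually cyclic, (P1)–(P3) are standard in the following two situations [BBF, Si].

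* The element $f$ is strongly contracting, and $f^{\beta(y)}o$ is a point of $\langle f\rangle o$ closest to $y$.
* There is an equivariant coarsely Lipschitz map $\pi$ from $Y$ to a hyperbolic space on which $f$ is loxodromic and WPD, and $f^{\beta(y)}\pi(o)$ is a point of $\langle f\rangle\pi(o)$ closest to $\pi(y)$.

The second situation includes pseudo-Anosov elements, with $Y$ a Cayley graph of the mapping class group and $\pi$ the map to the curve graph. They are WPD by [BF] and satisfy (P4) by [B]; see also [Ch].

A bordification is *adapted* to $\beta$ if $\limsup_{y\to\xi}\beta(y)\le\liminf_{y\to\xi}\beta(y)+\theta$ in $[-\infty,\infty]$ for all $\xi\in\partial Y$.

**Proposition 2.2.** *A projection defines a barrier in every adapted bordification. This barrier is $0$-contracting if $f$ is strongly contracting. It is $C\log(1+R)$-contracting for some $C$ if (P4) holds. Conversely, (P4) holds for some $\theta$ if the barrier is $\Phi$-contracting with $\sup_R(\Phi(2R)-\Phi(R))<\infty$.*

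*Proof.* Extend $\beta$ to $\partial Y$ by upper limits. After enlarging $\theta$, the properties (P2), (P3) and the second half of (P1) hold on $\overline Y$. Moreover, $\beta$ stays within $\theta$ of $\beta(z)$ near any $z$ where it is finite, and it is continuous where it is infinite. For $K\ge100\theta$, let $D_t^\pm$ be the interior of $\{\pm\beta>Kt\}$. This set contains $\{\pm\beta>Kt+\theta\}$, and the nesting and separation conditions follow.

Fix $g\notin E(f)$. By (P3), $\min\{|\beta(z)|,|\beta(g^{-1}z)|\}$ is bounded on $\overline Y$. So $f^{\mp n}D_t^\pm$ and $gf^{\mp n}D_t^\pm$ cover $\overline Y$ for large $n$. This is (B1).

For (B2), let $1,h\in\mathcal B_{t+1}(x,y)$ and put $a=K(t+1)$.

* Suppose $h\notin E(f)$. Then $x$ and $y$ satisfy different alternatives of (P3). If $y$ satisfies the first, then $\beta(ho)>a-\theta$ and $\beta(h^{-1}o)<-a+\theta$. Applying (P3) to an arbitrary point gives $1<_th$. In the other case we get $h<_t1$ in the same way.
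* Suppose $h\in E(f)$. The sign in (P2) must be the orientation-preserving one. Hence $1$ and $h$ are comparable once $|\beta(ho)|>2a$, which excludes only finitely many $h$.

Now let $\gamma$ be a geodesic from $D_1^-$ to $D_1^+$, and put $r=d(o,\gamma)$. If $f$ is strongly contracting and $K$ is large, then $\gamma$ passes uniformly close to $o$. If (P4) holds, choose $y\in\gamma$ with $|\beta(y)|\le\theta$. Then (P1) gives $r\le|y|\lesssim d(y,\langle f\rangle o)+1$, and (P4) gives $\ell(\gamma)>d(y,\langle f\rangle o)/\theta$. Thus $\ell(\gamma)\gtrsim r$ for large $r$, which is (1.2) for a logarithmic gauge.

Conversely, for a gauge as in the statement, concavity turns (1.2) into $r\lesssim\ell(\gamma)$. If $|\beta(y)-\beta(y')|$ is large, then $[y,y']$ joins $f^nD_1^-$ and $f^nD_1^+$ for some $n$. Hence $d(y,\langle f\rangle o)\lesssim d(y,y')$. ∎

**Remark 2.3.** After a bounded change, $\beta$ is continuous. The closure of $Y$ in the product of its horofunction compactification with $[-\infty,\infty]^G$, under $y\mapsto(y,(\beta(g^{-1}y))_g)$, is then adapted. Patterson's construction works on this space. Passing to a subsequence shows that every Patterson–Sullivan measure on the horofunction boundary lifts to it. Hence Corollary 1.4 follows from Theorem 1.3.

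**Remark 2.4.** In the setting of [Y, Theorem 1.14], let $\partial Y$ be the set of non-pinched points, and restrict the density to it. This bordification is adapted to each strongly contracting $f$. Otherwise, geodesics joining two sequences with the same limit would meet a fixed ball.

For the resulting barrier, $\mathcal D$-conical points have arbitrarily large projections to infinitely many translates of the axis. Intersecting over $f$ gives full measure to the Myrberg set [Y, Proposition 1.10]. Conversely, conical points in the sense of [Y] are conical in ours.

Finally, let $\xi\sim\eta$ and $x\in Y$. Lemma 2.1(1) provides $g$ such that $b_\xi(x)$ and $b_\eta(x)$ are both within $2r_0$ of $d(x,go)-|g|$. So sets saturated for the finite difference relation, as used in [C2], are saturated in our sense.

## 3. Tempered points

Throughout Sections 3 and 4, except for the first paragraph of §4.1, assume that $P(R)\to\infty$ and $\int_1^\infty d\Phi/P<\infty$.

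By (2.4), the inequality $P(4T)>5P(T)$ cannot hold for all large $T$. So we may fix $T_j\to\infty$ with
$$P(2T_j)\le5P(T_j/2),\qquad\text{and we put }P_j=P(T_j).\tag{3.1}$$

### 3.1. Most points lie behind many barriers

Put
$$\mathcal A_t(z)=\{h:1<_th,\ z\in hD_t^+\}\subseteq\mathcal B_t(o,z),$$
$$Z_t(R,m)=\{z\in D_{t+1}^+:\#(\mathcal A_t(z)\cap B_R)<m\}.$$

**Lemma 3.1.** *For each $t$, all large $R$ and all integers $m\ge1$,*
$$\mu(Z_t(R,m))\lesssim\frac m{P(R/4)},\qquad W\{h\in B_{T_j}:ho\in Z_t(R,m)\}\lesssim\frac{m\,P_j}{P(R/4)}.$$
*The second bound holds whenever $R\le T_j$. The implied constants do not depend on $R,m,j$.*

*Proof.* Write $Z=Z_t(R,m)$ and $I=\Gamma_{t+1}\cap B_{R/2}$. We claim that any $z\in\overline Y$ lies in at most $m\#S_t$ of the sets $gZ$ with $g\in I$.

All such $g$ belong to $\mathcal B_{t+1}(o,z)$. If there were more, they would contain a chain $g_0<_t\dots<_tg_m$. The $m$ elements $g_0^{-1}g_i$, $i\ge1$, would then lie in $\mathcal A_t(g_0^{-1}z)\cap B_R$. This contradicts $g_0^{-1}z\in Z$.

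By the claim and (2.3), $W(I)\mu(Z)\lesssim m$. By the claim and the inequality $W(g)W(h)\le W(gh)$,
$$W(I)\cdot W\{h\in B_{T_j}:ho\in Z\}\le m\,\#S_t\,P(2T_j).$$
Now use (2.2) and (3.1). ∎

Letting $R\to\infty$, we see that $\mathcal B_t(o,\xi)$ is infinite for almost every $\xi\in D_{t+1}^+$. By (B1) and Lemma 2.1(1), it follows that $\mu(\Lambda)=1$.

Call $z\in\overline Y$ *$(t,L,M)$-tempered* if
$$\#(\mathcal A_t(z)\cap B_R)\ge L(\Phi(R)+1)\qquad\text{whenever }M\le R\le|z|.$$
Here $|z|=\infty$ on the boundary. The mirror notion is called *backward tempered*.

**Lemma 3.2.** *Given $L,\epsilon>0$, there is $M$ with the following properties. The points of $H^+$ that are not $(3,L,M)$-tempered have measure at most $\epsilon$. The elements $g\in\Gamma\cap B_{T_j}$ for which $g^{-1}o$ is not backward $(3,L,M)$-tempered have weight at most $\epsilon P_j$.*

*Proof.* If $\Phi$ is bounded, apply Lemma 3.1 and its mirror at a single large scale $M$.

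Otherwise, define $R_k$ by $\Phi(R_k)=2^k$. Put $m_k=\lceil L(2^{k+1}+1)\rceil$ and $M=R_{k_0}$. A non-tempered point $z\in H^+$ lies in $Z_3(R_k,m_k)$ for some $k\ge k_0$ with $R_k\le|z|$. Concavity gives $R_k/4\ge R_{k-2}$, so
$$\sum_{k\ge k_0}\frac{m_k}{P(R_k/4)}\lesssim\int_{R_{k_0-3}}^\infty\frac{d\Phi}{P}.$$
This tends to $0$ as $k_0\to\infty$. Lemma 3.1 and its mirror give the result. ∎

### 3.2. Geodesics between tempered points

Put $L_0=\#S_1\,(26+\#B_{2r_0})$. We use repeatedly that, by concavity, (1.2) remains true when $r$ is replaced by a smaller nonnegative number.

**Lemma 3.3.** *Let $y\in Y$ be $(2,L_0,M)$-tempered and let $x\in Y$ be backward $(2,L_0,M)$-tempered. Then every geodesic $[x,y]$ passes within $\max\{24M,6r_0\}$ of $o$.*

*Proof.* Let $q\in[x,y]$ be closest to $o$, and suppose that $\rho=|q|>\max\{24M,6r_0\}$. By symmetry we may assume $q\notin D_1^+$.

**Step 1: a nearly monotone chain.** Go through $\mathcal A_2(y)\cap B_{|y|}$ in order of increasing length. Keep an element unless it lies in $hS_1$ for some $h$ already kept. This yields a $<_1$-chain containing at least a fraction $1/\#S_1$ of $\mathcal A_2(y)\cap B_R$ for every $R\le|y|$.

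Call $h$ in this chain *premature* if some later $h'$ has $|h'|\le|h|/4$. For $v\ge2r_0$, consider the premature $h$ with $v\le|h|<2v$. They all precede the last element $h^*$ of the chain with $|h^*|\le v/2$. So $[o,h^*o]$ splits into subsegments, one from $hD_1^-$ to $hD_1^+$ for each such $h$, at distance at least $v/2$ from $ho$. By (1.2) and concavity, the length $l$ of each subsegment satisfies
$$1\le\Phi(v/2+l)-\Phi(v/2)\le\frac{4l}{v}\big(\Phi(v/2)-\Phi(v/4)\big).$$
The total length is at most $v/2$, so there are at most $2(\Phi(v/2)-\Phi(v/4))$ such elements. Summing over dyadic $v$ shows that $B_R$ contains at most $2\Phi(R)+\#B_{2r_0}$ premature elements.

Delete them. The remaining chain $h_1<_1\dots<_1h_n$ satisfies
$$\#\{i:|h_i|\le R\}>24\,\Phi(R)\qquad(M\le R\le|y|).\tag{3.2}$$

**Step 2: crossing the chain.** Parametrize $[q,y]$ by arc length as $\gamma(s)$, with $\gamma(\rho)=q$. Then $s\le3|y|$ and $|\gamma(s)|\ge\max\{\rho,s-2\rho\}\ge s/3$.

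Since $q\notin D_1^+$ and $1<_1h_1$, we have $q\in h_1D_1^-$. So there are $\rho=s_0<\dots<s_n$ such that $\gamma[s_{i-1},s_i]$ goes from $h_iD_1^-$ to $h_iD_1^+$.

Call $h_i$ *late* if $s_{i-1}\ge6|h_i|$. In that case its subsegment is at distance at least $s_{i-1}/6\ge r_0$ from $h_io$. Then (1.2) and concavity give $\Phi(s_i/6)-\Phi(s_{i-1}/6)\ge1/6$. Thus, if $h_1,\dots,h_i$ are all late,
$$i\le6\,\Phi(s_i/6).$$

If every $h_i$ is late, this contradicts (3.2) for $R=|y|$. Otherwise, let $h_{i+1}$ be the first element that is not late, and put $R=|h_{i+1}|/4$. Then $R>s_i/24\ge M$. Since $h_{i+1}$ is not premature, all elements of the chain in $B_R$ precede it. Their number is at most $i\le6\Phi(4R)\le24\Phi(R)$, again contradicting (3.2). ∎

### 3.3. Bounded multiplicity

The next result replaces the shadow lemma.

**Proposition 3.4.** *For every $\epsilon>0$ there are a constant $N$, a Borel set $V\subseteq H^+\cap\partial Y$ and, for all large $j$, sets $G_j\subseteq\Gamma\cap B_{T_j}$ such that*
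$$\mu(H^+\setminus V)\le\epsilon,\qquad W\big((\Gamma\cap B_{T_j})\setminus G_j\big)\le\epsilon P_j,$$
*and each point lies in at most $NP_j$ of the sets $gV$, $g\in G_j$.*

*Proof.* Let $L=2L_0+2\#S_2$, and take $M$ from Lemma 3.2 for $\epsilon/2$. Let $V$ be the set of $(3,L,M)$-tempered boundary points of $H^+$. Call $g\in\Gamma$ *good* if $g^{-1}o$ is backward $(3,L,M)$-tempered. Put $r=\max\{24M,6r_0\}$.

We claim that if $g,g'$ are good, $|g|\le|g'|$ and $gV\cap g'V\neq\emptyset$, then
$$|g|+|g^{-1}g'|\le|g'|+4r.\tag{3.3}$$

Let $\eta\in gV\cap g'V$. Take $R$ very large, and let $k$ be a $<_2$-maximal element of $\mathcal B_3(o,\eta)\cap B_R$. If $h\in\mathcal A_3(g^{-1}\eta)\cap B_{R-|g|}$, then $gh\in\mathcal B_3(o,\eta)\cap B_R$. With at most $\#S_2$ exceptions we therefore have $gh<_2k$, and so $h\in\mathcal A_2(g^{-1}ko)$.

Since $|g^{-1}k|\le R+|g|\le2(R-|g|)$, the choice of $L$ shows that $g^{-1}ko$ is $(2,L_0,M)$-tempered. By Lemma 3.3, a geodesic $[o,ko]$ passes within $r$ of $go$. The same geodesic passes within $r$ of $g'o$, which proves (3.3).

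For $g'\in G$, let $c(g')$ be the number of $g\in G$ satisfying (3.3). For these pairs, $W(g')\le e^{4\omega r}W(g)W(g^{-1}g')$. Hence, once $T_j\ge4r$,
$$\sum_{g'\in B_{T_j}}W(g')c(g')\le e^{4\omega r}P(2T_j)^2\le25e^{4\omega r}P_j^2.$$
Put $N=50e^{4\omega r}/\epsilon$, and let $G_j$ consist of the good $g'\in B_{T_j}$ with $c(g')\le NP_j$. Markov's inequality gives the weight bound. For the multiplicity bound, apply (3.3) with $g'$ a longest element of $G_j$ such that $g'V$ contains the given point. ∎

Let $\nu_j$ be the measure $P_j^{-1}W\otimes\mu$ on $(\Gamma\cap B_{T_j})\times H^+$. By (2.2) and (3.1), its mass lies in $[c_0,1]$ for large $j$, where $c_0>0$ is a constant. Proposition 3.4 and (2.3) give the following. For every $\epsilon>0$ there is $C_\epsilon=\lambda N$ such that, for all large $j$ and all Borel sets $A\subseteq\partial Y$,
$$\nu_j\{(g,\xi):g\xi\in A\}\le2\epsilon+\frac{\lambda}{P_j}\sum_{g\in G_j}\mu(gV\cap A)\le2\epsilon+C_\epsilon\,\mu(A).\tag{3.4}$$

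## 4. Hopf–Tsuji–Sullivan dichotomy

### 4.1. Conical points

The implications (4) ⇒ (3) ⇒ (2) of Theorem 1.3 are trivial. By (1.1),
$$\mu\{\xi:b_\xi(go)\le-s\}\le\lambda e^{-\omega s}.\tag{4.1}$$
So (2) ⇒ (1) by the Borel–Cantelli lemma.

Assume (1). Then $\omega=\omega_G$ by (2.4). Apply Proposition 3.4 with $\epsilon=c_0/8$. By (1.1), for any $r$,
$$\sum_{g\in G_j}W(g)\,\mu\{\xi\in V:|g|+b_{g\xi}(go)>r\}\le\lambda e^{-\omega r}\sum_{g\in G_j}\mu(gV)\le\lambda e^{-\omega r}NP_j.$$
Fix $r$ so that the right side is at most $\epsilon P_j$. Let $A_n$ be the set of $\eta$ such that $|g|+b_\eta(go)\le r$ for some $g\in\mathcal B_4(o,\eta)\setminus B_n$. Then
$$\nu_j\{(g,\xi):g\xi\in A_n\}\ge c_0-3\epsilon-P(n)/P_j.$$
Letting $j\to\infty$ in (3.4) gives $\mu(A_n)\ge3\epsilon/C_\epsilon$. The sets $A_n$ decrease, so $\mu(\Lambda_4)>0$.

Shifting the index shows that every quasi-conformal measure of dimension $\omega$ charges every $\Lambda_t$. Lemma 2.1(1) gives $G\Lambda_{t+1}\subseteq\Lambda_t$. If $G\Lambda_{t+1}$ were not conull, the normalized restriction of $\mu$ to its complement would be quasi-conformal and would not charge $\Lambda_{t+1}$. So each $\Lambda_t$ is conull, which is (4).

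### 4.2. Ergodicity and uniqueness

Let $E\subseteq\partial Y\times\partial Y$ be saturated. For a Borel set $U$, put
$$\Omega_U(g)=\int_{\partial Y}\iint_{U\times U}|1_E(g\xi,\zeta)-1_E(g\xi',\zeta)|\,d\mu(\xi)\,d\mu(\xi')\,d\mu(\zeta).$$

**Lemma 4.1.** *As $j\to\infty$, we have $P_j^{-1}\sum_{g\in\Gamma\cap B_{T_j}}W(g)\,\Omega_{H^+}(g)\to0$.*

*Proof.* Given $\epsilon>0$, choose compact sets $K\subseteq E\cap(\Lambda\times\partial Y)$ and $K'\subseteq(\partial Y\times\partial Y)\setminus E$ whose union has $\mu\otimes\mu$-measure at least $1-\epsilon/C_\epsilon$. Apply (3.4) to slices and integrate over $\zeta$. This shows that the terms with $(g\xi,\zeta)$ or $(g\xi',\zeta)$ outside $K\cup K'$ contribute at most $6\epsilon$.

Any other contribution comes from an element $g\in\Gamma$ for which there are $\eta,\eta'\in gH^+$ and $\zeta$ with $(\eta,\zeta)\in K$ and $(\eta',\zeta)\in K'$. There are only finitely many such $g$. Otherwise, compactness and Lemma 2.1(3) would give $(\eta,\zeta)\in K$ and $(\eta',\zeta)\in K'$ with $\eta\sim\eta'$, contrary to saturation. Since $P_j\to\infty$, the lemma follows. ∎

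Let $E_0\subseteq\partial Y$ be invariant and saturated. For $E=E_0\times\partial Y$,
$$\Omega_{H^+}(g)=2\mu(H^+\cap E_0)\,\mu(H^+\setminus E_0)$$
does not depend on $g$, so it vanishes. By (B1), $E_0$ is null or conull.

Let $\mu'$ be another quasi-conformal measure of dimension $\omega$. If a saturated set $E_1$ were $\mu$-null but not $\mu'$-null, then $GE_1$ would contradict the ergodicity of $(\mu+\mu')/2$. This proves uniqueness.

**Lemma 4.2.** *Every $\sim$-class is null. Moreover, $\mu(aH^+)\to0$ as $a\to\infty$ in $\Gamma$.*

*Proof.* Let $Q$ be the class of $\xi_0$. If $g\in\Gamma$ and $gH^+$ meets $Q$, then $g\in\mathcal B_3(o,\xi_0)$ by Lemma 2.1(2). This set has finite weight by (2.1). Hence $\nu_j\{(g,\xi):g\xi\in Q\}\to0$ for every class $Q$.

If some class had positive measure, its orbit would be conull by ergodicity. Applying (3.4) to the complement of a large finite union of its translates would then show that the mass of $\nu_j$ tends to $0$. This is a contradiction.

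Now suppose that $\mu(a_nH^+)\ge\delta>0$ with $a_n\to\infty$ in $\Gamma$. The pairs lying in infinitely many of the sets $a_nH^+\times a_nH^+$ have measure at least $\delta^2$. Almost all of them are $\sim$-equivalent, by Lemma 2.1(3). By Fubini's theorem, some class would have positive measure. ∎

### 4.3. Double ergodicity

Let $E\subseteq\partial Y\times\partial Y$ be saturated and invariant. Put $I_j=\Gamma_6\cap B_{3T_j/4}$, so that $W(I_j)\gtrsim P_j$ by (2.2) and (3.1). We first show that
$$P_j^{-1}\sum_{g\in I_j}W(g)\,\Omega_{\partial Y}(g)\to0.\tag{4.2}$$

Fix $\epsilon>0$. By the mirror of Lemma 4.2, there is $n$ such that $\mu(aH^-)\le\epsilon$ whenever $|a|>n$ and $o\in aH^+$. By the mirror of Lemma 3.1, there is $R$ with the following property. For large $j$, all $g\in I_j$ outside a set of weight $\epsilon P_j$ satisfy
$$\#\big(\mathcal B_5(g^{-1}o,o)\cap B_R\big)\ge\#B_n+2\#S_4.$$
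For such $g$, choose $a<_4a'$ in this set and outside $B_n$. Then $ga\in\Gamma$, and $\mu(aH^+)\ge1-\mu(a'H^-)\ge1-\epsilon$. Hence
$$\Omega_{\partial Y}(g)\le2\epsilon+\Omega_{aH^+}(g)\le2\epsilon+\lambda^2e^{2\omega R}\,\Omega_{H^+}(ga).$$
For large $j$, the map $g\mapsto ga$ takes values in $\Gamma\cap B_{T_j}$. It is at most $\#B_R$-to-one and changes weights by a factor of at most $e^{\omega R}$. So Lemma 4.1 gives (4.2).

Put $E^\zeta=\{\xi:(\xi,\zeta)\in E\}$ and $\phi(\zeta)=2\mu(E^\zeta)(1-\mu(E^\zeta))$. By invariance of $E$,
$$\Omega_{\partial Y}(g)=\int\phi(g^{-1}\zeta)\,d\mu(\zeta).$$
For each $g\in I_j$, choose $a$ in a fixed finite set so that $h=g^{-1}a\in\Gamma$. Then $\Omega_{\partial Y}(g)\gtrsim\int_{H^+}\phi(h\xi)\,d\mu(\xi)$. These elements $h$ form a set $I'_j\subseteq\Gamma\cap B_{T_j}$ with $\nu_j(I_j'\times H^+)\ge c_1>0$. By (4.2),
$$\int_{I_j'\times H^+}\phi(h\xi)\,d\nu_j\to0.$$

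Suppose that $\phi>0$ almost everywhere. Take $\epsilon=c_1/4$, and choose $\delta>0$ with $\mu\{\phi\le\delta\}\le\epsilon/C_\epsilon$. By (3.4), the last integral is at least $\delta c_1/4$ for large $j$, a contradiction.

So one of the sets $\{\zeta:\mu(E^\zeta)=0\}$ and $\{\zeta:\mu(E^\zeta)=1\}$ has positive measure. Both are invariant and saturated, so that set is conull by §4.2. Thus $E$ is null or conull. This completes the proof of Theorem 1.3. ∎

## 5. Failure of the dichotomy below the threshold

We now prove Theorem 1.5, with $\omega=1$. The group is a free product with rare, very long letters. Geodesics avoid the orbit during a window around each long letter. When the integral test fails, almost every infinite word has infinitely many windows that reach back to its beginning.

### 5.1. The group

Let $r_1=100$, and define $r_{k+1}$ by
$$\Phi(r_{k+1}/2)=\Phi(50r_k)+1.\tag{5.1}$$
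Then $r_{k+1}>100r_k$, and the differences $\Phi(r_{k+1})-\Phi(r_k)$ are bounded. Hence $\sum_k1/p(r_{2k})=\infty$. Put
$$\tau_k=\frac12\Big(p(r_{2k})\sum_{i\le k}\frac1{p(r_{2i})}\Big)^{-1}+\frac{r_2}{2r_{2k}},\qquad q_k=\tau_k-\tau_{k+1}.$$
Then $\tau_1=1$, $q_k\ge1/r_{2k}$ and $\tau_kp(r_{2k})\to0$. By the Abel–Dini theorem, $\sum\tau_k=\infty$.

Let $A$ be an increasing union of elementary abelian $2$-groups $A_k$, where $A_0=1$ and $\#A_k$ is the least power of $2$ exceeding $2e^{r_{2k}}$. An element of $A_k\setminus A_{k-1}$ is a *letter of class $k$* and has length
$$\ell_k=\log\big(\#(A_k\setminus A_{k-1})/q_k\big)\in[r_{2k},2r_{2k}].$$

Let $G=A*A'$, where $A'$ is a copy of $A$. For a reduced word $g=a_1\cdots a_n$ with classes $c_1,\dots,c_n$, put
$$d_0(g)=\sum_i\ell_{c_i},\qquad u(g)=\max_i(c_i-i+1),$$
with $u(1)=0$. For each $n\geq 1$, the weights $\frac12e^{-d_0(g)}$ form a probability $\mathbb P$ on the words with $n$ letters. Under $\mathbb P$ the classes are independent, and $\mathbb P(c_i\ge k)=\tau_k$.

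The group $G$ sits in a locally finite metric tree $\mathsf T$ with $d_{\mathsf T}(g,gw)=d_0(w)$. To build it, attach to each coset of $A$ the tree whose vertices at height $\ell_k/2$ are the cosets of $A_k$ inside it. Do the same for $A'$.

Let $m(R)=\mathbb E\min\{\ell_{c_1},R\}$. We have $\mathbb P(\ell_{c_1}>v)=o(1/p(v))$ and $\int_1^Rdv/p(v)\le2R/p(R)$. So $n(R)=\lfloor R/(4m(R))\rfloor$ satisfies $n(R)/p(R)\to\infty$. Let $k(R)$ be the largest $k$ with $\ell_k\le R$.

Choose an unbounded, $1$-Lipschitz gauge $\psi$, with $\psi(k)=o(k)$, that grows so slowly that for large $k$ and $R$
$$\psi(k)\le\tfrac12\sum_{i\le k}\tau_i,\qquad e^{2\psi(k(R))}\le\sqrt{n(R)/p(R)}.\tag{5.2}$$

### 5.2. The space

A *tent* consists of a reduced word $w=a_1\cdots a_n$, a *peak* index $i$, and integer *levels* $u_0,\dots,u_n$. Writing $k=c_i$ for the peak class, we require for $1\le j\le n$ that
$$|u_j-u_{j-1}|\le1,\qquad c_j\le k-|i-j|,\qquad u_{j-1},u_j\in[c_j,\ k-|i-j|+1].$$
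There are finitely many tents of each peak class. Build a metric graph $Y$ containing $G$, with $o=1$, in three steps.

1. *Combs.* Attach a ray to each $g\in G$. For each integer $v\ge1$, attach a segment of length $\psi(v)/2$ at height $\psi(v)/2$ on this ray. Its free end is the *station* $(g,v)$. This station is at distance $\psi(v)$ from $g$, and at distance $\max\{\psi(v),\psi(v')\}$ from any other station $(g,v')$ in the comb.
2. *Flights.* For each $g$ and each tent, join $(g,u_0)$ to $(gw,u_n)$ by a copy of the segment $[g,gw]\subset\mathsf T$.
3. *Folding.* Consider two ends of flights at the same station, with peak classes $k$ and $k'$. Suppose that their segments in $\mathsf T$ overlap in length $h$. Glue the two ends along their initial length $\min\{r_k,r_{k'},h/2\}$.

Since $\mathsf T$ is locally finite, folding turns the ends at each station into a tree with compact balls. The unfolded part of every flight has length at least $r_2/2$. Hence $Y$ is a proper geodesic space, and $G$ acts on it by isometries.

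**Lemma 5.1.** *For every $g\in G$ we have $|g|=d_0(g)+\psi(u(g))+\psi(u(g^{-1}))$.*

*Proof.* Let $g=a_1\cdots a_n$ be reduced.

**Upper bound.** For $0\le j\le n$, put $u_j=\max_i\big(c_i+\frac12-|i-\frac12-j|\big)$. Then $u_0=u(g)$ and $u_n=u(g^{-1})$.

Assign to each letter $j$ the least $i$ maximizing $c_i-|i-j|$. By the triangle inequality, the letters assigned to a given $i$, if there are any, form an interval containing $i$. With the levels $u_j$, this interval is a tent with peak $i$. Climb to the station $(1,u_0)$, follow the corresponding flights, and descend from $(g,u_n)$. This path has the stated length.

**Lower bound.** A geodesic from $1$ to $g$ follows flights labeled $w_1,\dots,w_N$, each read in the direction of travel, with $w_1\cdots w_N=g$. Its length is
$$\sum_ld_0(w_l)-2\sum_ls_l+\kappa.$$
Here $\kappa$ is the length spent in combs. The number $s_l$ is the glued length at the $l$-th junction, and it is zero if the station changes there.

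The concatenated path in $\mathsf T$ backtracks along length at least $2s_l$ on each side of the $l$-th junction. These stretches do not overlap, since $2r_k$ is less than half the length of a flight of peak class $k$. Thus
$$\sum_ld_0(w_l)-4\sum_ls_l\ge d_0(g).$$

Suppose that the words $w_l$ have $n+X$ letters in total. The class of a product of two letters in one factor is at most the larger of their classes. So these $n+X$ letters contain a subsequence of $n$ *marked* letters, the $j$-th having class at least $c_j$. Consequently $\sum_ld_0(w_l)\ge d_0(g)+X\ell_1$. Averaging the two inequalities gives
$$\sum_ld_0(w_l)-2\sum_ls_l\ge d_0(g)+2X.$$

Choose $i\le i'$ maximizing $c_i-i$ and $c_{i'}+i'$ respectively. Between passages through combs, the level changes by at most one per letter. At most $i-1+X$ letters precede the $i$-th marked letter, and the level at that letter is at least $c_i$. So the last comb passage before it ends at level at least $u(g)-X$, and has length at least $\psi(u(g))-X$.

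In the same way, the first comb passage after the $i'$-th marked letter has length at least $\psi(u(g^{-1}))-X$. These two passages are distinct. Hence $\kappa\ge\psi(u(g))+\psi(u(g^{-1}))-2X$, and the lemma follows. ∎

In particular, the action is proper and $\omega_G\le1$. For $1\le n\le n(R)$, Markov's inequality gives $\mathbb P(d_0(g)\le R/2)\ge1/2$. For large $R$, such words satisfy $|g|\le d_0(g)+2\psi(k(R))\le R$. By (5.2),
$$P(R)\ge n(R)\,e^{-2\psi(k(R))}\ge p(R)\sqrt{n(R)/p(R)}.$$
This proves item 2 of Theorem 1.5, and shows that $\omega_G=1$.

### 5.3. Contraction

Let $\mathsf X$ be the Bass–Serre tree of $A*A'$, with $G$ identified with the set of midpoints of its edges. Each letter labels a segment between two adjacent midpoints. Define a continuous equivariant map $\pi:Y\to\mathsf X$ as follows.

The comb at $g$ maps to $g$. On a flight from $g$ to $gw$ of peak class $k$, the first and last portions of length $r_k$ map to $g$ and $gw$. The rest is cut into consecutive intervals, which map affinely onto the successive letters of $w$. A letter at distance $m\ge1$ from the peak receives length $r_{2k-m}$. The peak receives the remainder, which is at least $r_{2k}/2$. The map $\pi$ is Lipschitz.

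Consider the interval of a letter at distance $m\ge0$ from the peak, and put $l=2k-m\ge k+1$. This interval has length at least $r_l/2$. We claim that it lies within $50r_{l-1}$ of each of the two orbit points at the ends of its letter.

To reach either point, follow the flight away from the peak to a station, at cost at most $2r_{l-1}$. For $m=0$, go to the station on the side of that point. Descend to the orbit, at cost at most $k+1$. Then return along the word. Only letters of class at most $k-\max\{m,1\}$ are used, so by Lemma 5.1 this costs at most $3r_{l-1}+2k$. The claim follows.

Let $f=aa'$, where $a\in A$ and $a'\in A'$ are letters. Since the edge stabilizers are trivial, $f$ is a loxodromic WPD element for $\mathsf X$. It therefore has a projection, and it defines a barrier in the compactification of Remark 2.3.

Let $\gamma$ be a geodesic from $D_1^-$ to $D_1^+$. Its image under $\pi$ passes through $1\in\mathsf X$. After the last such time, $\gamma$ traverses a whole interval whose letter starts at $1$. So, for some $l$,
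$$d(o,\gamma)\le50r_{l-1},\qquad\ell(\gamma)\ge r_l/2.$$
By (5.1) and concavity, (1.2) holds. By Proposition 2.2, $f$ is weakly contracting. This proves item 1.

### 5.4. Conical points are null

Fix $h\in G$ with $n$ letters, all of class at most $K$. Multiplying a word by $h^{\pm1}$ neither creates nor destroys letters of class greater than $K$. Their positions move by at most $n$ under left multiplication, and do not move under right multiplication. Hence:

* **(a)** $|u(h^{-1}y)-u(y)|\le n$ whenever $u(y)>K+n$.
* **(b)** $u(y^{-1}h)=u(y^{-1})$ for all but finitely many $y$.

Statement (b) is clear if $u(y^{-1})>K$. Among the remaining $y$, all but finitely many have more than $K+n$ letters, and then the altered letters do not affect the maximum.

**Lemma 5.2.** *Let $\xi$ be a conical point in the limit set of $Go$ in the horofunction boundary. Then there is $m$ such that, for every $n\geq 1$, some word $h$ with $n$ letters satisfies*
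$$u(h)\le m,\qquad b_\xi(ho)\le-d_0(h)+\psi(m+n).$$

*Proof.* Write $\xi=\lim y_ko$. After passing to a subsequence, one of two cases occurs.

*Case 1: $u(y_k)\le m$ for all $k$.* Only finitely many words with a given number of letters satisfy this bound. So, after passing to a further subsequence, the $y_k$ have a common prefix $h$ with $n$ letters. Then $u(h)\le m$ and $u(h^{-1}y_k)\le m+n$. Lemma 5.1 and (b) give the estimate on $b_\xi(ho)$.

*Case 2: $u(y_k)\to\infty$.* We may assume that $y_k$ converges to an end $\zeta$ of $\mathsf T$. We have $\psi(v+1)-\psi(v)\to0$ as $v\to\infty$. So Lemma 5.1, (a) and (b) show that $b_\xi$ agrees on $G$ with the Busemann function of $\zeta$ in $\mathsf T$. Therefore
$$|g|+b_\xi(go)=2d_{\mathsf T}(g,[1,\zeta))+\psi(u(g))+\psi(u(g^{-1})).$$
Since $\xi$ is conical, there are $m$ and a sequence $g_l\to\zeta$ with $u(g_l)\le m$. As in Case 1, a subsequence has a common prefix $h$ with $n$ letters, and $u(h)\le m$. This prefix lies on $[1,\zeta)$, so $b_\xi(ho)=-d_0(h)$. ∎

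Let $\mu$ be a quasi-conformal measure of dimension $1$ on the limit set, and fix $m$. By (4.1), for every $n$, the points satisfying Lemma 5.2 with this $m$ have measure at most
$$2\lambda e^{\psi(m+n)}\,\mathbb P(u(h)\le m)=2\lambda e^{\psi(m+n)}\prod_{i=1}^n(1-\tau_{m+i}).$$
By (5.2) and the divergence of $\sum\tau_k$, this tends to $0$ as $n\to\infty$. Taking the union over $m$ proves item 3, and completes the proof of Theorem 1.5. ∎
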